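# Schubert calculus on Schur functors and the cohomology of affine Schubert varieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gatto and Santiago presented, by generators and relations, the algebra generated by the Schubert derivations on an exterior power of $A[X]/(p)$. We extend their theorem to all Schur functors, over any commutative ring. The relations say that the maximal minors of certain matrices of remainders vanish to prescribed orders. We also obtain a basis and a Gröbner basis. Equations of the same form present the integral equivariant cohomology of every Schubert variety in the affine Grassmannian of $GL_n$.

## 1. Introduction

Let $A$ be a commutative ring, let $p\in A[X]$ be monic of degree $n\ge1$, and put $M=M(p)=A[X]/(p)$. Write
$$P_d=A[x_1,\dots,x_d]^{\mathfrak S_d}=A[e_1,\dots,e_d],\qquad q=\prod_{i=1}^d(X-x_i).$$

Let $\lambda=(\lambda_1\ge\dots\ge\lambda_n\ge0)$ be a partition of $d$ with column lengths $k_1,\dots,k_s$. Let $\mathbb F$ be the Schur functor $\mathbb S_\lambda$, the Weyl functor $\mathbb W_\lambda$, or
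$$\mathbb E_\lambda=\textstyle\bigwedge^{k_1}\otimes\dots\otimes\bigwedge^{k_s}.$$
Define operators $D_i$ on $\mathbb F(M)$ by
$$\sum_{i\ge0}D_i\tau^i=\mathbb F\big((1-\tau X)^{-1}\big),$$
and let $\mathcal A(\mathbb F,p)$ be the $A$-algebra they generate. It is a quotient of $P_d$: the complete symmetric polynomial $h_i$ acts as $D_i$, and $\sum e_i\tau^i$ acts as $\mathbb F(1+\tau X)$. For $\lambda=(1^k)$ the $D_i$ are the Schubert derivations on $\bigwedge^kM$.

### Previous results

* **Exterior powers.** Gatto and Santiago [GS, Theorem 4.8] present $\mathcal A(\bigwedge^k,p)$ over graded rings $A$. Their relations are the coefficients of $X^{-1},\dots,X^{-k}$ in $p/q$, and they say that $q$ divides $p$. Laksov and Thorup [LT] treat arbitrary $A$.
* **Other representations.** Ginzburg [Gi] and, integrally, Yun and Zhu [YZ] relate regular centralizers to the (co)homology of affine Grassmannians. For generic $p$ over $\mathbb C$, the algebra $\mathcal A(\mathbb S_\lambda,p)$ is Hausel's *medium algebra*. Hausel [Ha] identifies medium algebras with equivariant cohomology rings of spherical affine Schubert varieties, and gives equations for $SL_2$ and for some representations of $SL_3$. Ngo [Ng] gives generators and relations for all symmetric powers over $\mathbb C$.
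* **Affine Grassmannians.** Anderson [An] presents the integral equivariant cohomology of the whole affine Grassmannian in type A; see also [Lö]. Lam [La] and Lam–Shimozono [LS] identify its Schubert classes with affine Schur functions and their double versions. This describes the cohomology of a Schubert variety as the quotient by the span of the infinitely many classes outside a Bruhat interval. In finite type, Reiner, Woo and Yong [RWY] shorten the analogous description.

To my knowledge, closed-form equations were not known for general $\lambda$ or for general affine Schubert varieties, even over $\mathbb C$. We give them over $\mathbb Z$.

### The equations

Write $[c]=\{1,\dots,c\}$ and $\mu(S)=\sum_{i\in S}\mu_i$, and let $\mathbb N$ contain $0$. Choose monic polynomials $f_1,\dots,f_n\in A[X]$ with $\deg f_i=i-1$. For $S=\{i_1<\dots<i_r\}\subseteq[n]$ put $f_S=f_{i_1}\wedge\dots\wedge f_{i_r}$.

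For $1\le r\le n$, deform $p$ to
$$p_t=p-t_0-t_1X-\dots-t_{r-1}X^{r-1}.$$
In the $r$-th exterior power of the free $P_d[t]$-module $P_d[t][X]/(p_t)$, expand
$$q\wedge Xq\wedge\dots\wedge X^{r-1}q=\sum_{|S|=r}\ \sum_{\beta\in\mathbb N^r}\Delta_{S,\beta}\,t^\beta f_S,\qquad \Delta_{S,\beta}\in P_d. \tag{1}$$
Thus the $\Delta_{S,\beta}$ are the Taylor coefficients of the maximal minors of an $r\times n$ matrix of remainders. For an $\mathbb N$-valued function $N$ on the nonempty subsets of $[n]$, define the ideal
$$K(N)=\big(\Delta_{S,\beta}:\ \emptyset\ne S\subseteq[n],\ |\beta|<N(S)\big)\subseteq P_d.$$

Let $m_\eta$ denote a monomial symmetric polynomial. Section 3 attaches an explicit partition $\eta(\mu)$ to each $\mu\in\mathbb N^n$.

**Theorem 1.** *Put $N_\lambda(S)=\lambda_{n-|S|+1}+\dots+\lambda_n$. For every $A$, $p$ and $\lambda$, and for $\mathbb F\in\{\mathbb S_\lambda,\mathbb W_\lambda,\mathbb E_\lambda\}$,*
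$$\mathcal A(\mathbb F,p)=A[e_1,\dots,e_d]/K(N_\lambda).$$
*This algebra is free over $A$. A basis consists of the $m_{\eta(\mu)}$, where $\mu$ runs over the distinct weights of $\mathbb S_\lambda(\mathbb C^n)$.*

The ring of Gatto and Santiago is the one-column case.

For the geometric result, let $\mathcal O=\mathbb C[[\varpi]]$, let $\epsilon_1,\dots,\epsilon_n$ be the standard basis of $\mathcal O^n$, and put $\epsilon_{i+n}=\varpi\epsilon_i$. We use the Iwahori subgroup that stabilizes all the lattices $\Lambda_j=\sum_{i>j}\mathcal O\epsilon_i$, $j\ge0$.

For $w\in\mathbb N^n$ with $|w|=d$, let $Y_w$ be the closure of the Iwahori orbit of $L_w=\bigoplus_i\varpi^{w_i}\mathcal O\epsilon_i$. Up to multiplication by a power of $\varpi$, these are all the Schubert varieties in the affine Grassmannian of $GL_n$. The quotients $\mathcal O^n/L$ form a rank $d$ vector bundle $Q$ on $Y_w$. The diagonal torus $\mathbb T$ acts, and $H^*_{\mathbb T}(\mathrm{pt})=\mathbb Z[y_1,\dots,y_n]$ with $y_i=c_1^{\mathbb T}(\mathbb C\epsilon_i)$.

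Sort the indices $i$ by increasing $w_i$, breaking ties by increasing $i$. Let $S_r(w)$ be the set of the first $r$ indices. For $|S|=|T|=r$ put
$$\delta(S,T)=\max_{0\le c\le n}\big(|T\cap[c]|-|S\cap[c]|\big),\qquad N^w(T)=w(S_r(w))+\delta(S_r(w),T).$$

**Theorem 2.** *Take $A=\mathbb Z[y_1,\dots,y_n]$, $p=\prod_i(X-y_i)$ and $f_i=\prod_{j<i}(X-y_j)$. For every $w$, the map $e_i\mapsto c_i^{\mathbb T}(Q)$ induces an isomorphism*
$$A[e_1,\dots,e_d]/K(N^w)\ \cong\ H^*_{\mathbb T}(Y_w;\mathbb Z).$$
*The $m_{\eta(\mu)}$ with $L_\mu\in Y_w$ form an $A$-basis. Setting $y=0$ gives a presentation of $H^*(Y_w;\mathbb Z)$.*

In both theorems, certain integer combinations of the displayed relations form a monic Gröbner basis, with coefficients independent of $A$ and $p$ (Remark 6). We do not claim that the relations are minimal. Section 6 deduces a Cayley–Hamilton theorem for Schur functors and a presentation of the medium algebras of $\mathfrak{gl}_n$.

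## 2. The relations as coordinates of a resultant

Let
$$u=X^r+u_{r-1}X^{r-1}+\dots+u_0=\prod_{j=1}^r(X-z_j)$$
be the generic monic polynomial of degree $r$, where $1\le r\le n$. Put $U_r=A[u_0,\dots,u_{r-1}]=A[z]^{\mathfrak S_r}$. Write the remainder of $p$ modulo $u$ as $\sum_{j<r}\rho_jX^j$, and let $I_r=(\rho_0,\dots,\rho_{r-1})\subseteq U_r$.

For $g_1,\dots,g_r\in A[X]$ set
$$[g_1,\dots,g_r]=\det(g_i(z_j))/\det(z_j^{i-1})\in U_r.$$
This is also the determinant of the coefficient matrix of the remainders of the $g_i$ modulo $u$.

The next lemma is the theorem of [GS, LT]. We include a proof. As before, symmetric polynomials in $r$ variables act on $r$-th exterior powers.

**Lemma 3.** *The bracket induces a $U_r$-linear isomorphism $\bigwedge^rM(p)\cong U_r/I_r$. It sends $v_r=1\wedge X\wedge\dots\wedge X^{r-1}$ to $1$.*

*Proof.* The bracket sends the monomial basis of $\bigwedge^rA[X]$ to the Schur basis of $U_r$. It is $U_r$-linear, because multiplying every $g_i$ by $1+\tau X$ multiplies the bracket by $\prod_j(1+\tau z_j)$.

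The kernel of $\bigwedge^rA[X]\to\bigwedge^rM(p)$ is a $U_r$-submodule, spanned by the elements $pg_1\wedge g_2\wedge\dots\wedge g_r$. Their brackets lie in $I_r$. Conversely, $[p,1,\dots,\widehat{X^j},\dots,X^{r-1}]=\pm\rho_j$. ∎

Let $\sigma_S$ be the bracket of $f_S$, and put $R_r=\prod_{i=1}^du(x_i)\in P_d\otimes_AU_r$.

**Lemma 4.** *The elements $\rho^\beta\sigma_S$, for $\beta\in\mathbb N^r$ and $|S|=r$, form an $A$-basis of $U_r$, and*
$$R_r=(-1)^{rd}\sum_{S,\beta}\Delta_{S,\beta}\,\rho^\beta\sigma_S. \tag{2}$$

*Proof.* Apply Lemma 3 to $p_t$ over $A[t]$. It gives
$$\textstyle\bigwedge^rM(p_t)\cong U_r[t]/(\rho_0-t_0,\dots,\rho_{r-1}-t_{r-1})\cong U_r,$$
with $t^\beta f_S\mapsto\rho^\beta\sigma_S$. After extending scalars to $P_d$, the left side of (1) maps to $\prod_jq(z_j)=(-1)^{rd}R_r$. ∎

Let $V_r(N)\subseteq U_r$ be the $A$-span of the $\rho^\beta\sigma_S$ with $|\beta|\ge N(S)$. The quotient $U_r/V_r(N)$ is free of rank
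$$\gamma_r(N)=\sum_{|S|=r}\binom{N(S)+r-1}{r}. \tag{3}$$
By (2), $K(N)$ is generated by the coordinates of $R_r$ modulo $V_r(N)$, for $1\le r\le n$.

If $N$ has the constant value $b$ on $r$-subsets, then $V_r(N)=I_r^b$. In particular, $K(N_\lambda)$ does not depend on the choice of the $f_i$.

We call $A=\mathbb Z$, $p=X^n$, $f_i=X^{i-1}$ the *central case*. Give $X$, $x_i$ and $z_j$ weight $1$. Regard the non-leading coefficients of $p$ and the $f_i$ as indeterminates, with the positive weights that make these polynomials homogeneous. Then every $\rho^\beta\sigma_S$ and every $\Delta_{S,\beta}$ is homogeneous for the weight. Consequently, a relation $\Delta_{S,\beta}$ of weight $b$ equals its central version plus terms of $x$-degree less than $b$.

## 3. A spanning criterion

### A counting-out bijection

Given $\mu\in\mathbb N^n$, run the following process. In round $h=1,2,\dots$, visit in increasing order the indices $i\in[n]$ that have not been removed.

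* If $h\le\mu_i$, *write* the letter $a_j$, where $j$ is the number of indices removed so far.
* If $h=\mu_i+1$, *remove* $i$.

The first $r$ indices removed form $S_r(\mu)$. Let $a^{\alpha(\mu)}=a_0^{\alpha_0}\cdots a_{n-1}^{\alpha_{n-1}}$ be the product of the letters written. It has degree $|\mu|$. Let $\eta(\mu)$ be the partition with $\alpha_j$ parts equal to $j$, zero parts included. For example, $\mu=(1,0,2)$ gives $a_0a_1a_2$ and $\eta(\mu)=(2,1,0)$. This is a form of the abacus correspondence between cores and bounded partitions; compare [LM2].

The run up to the $r$-th removal can be encoded in two ways.

1. It is encoded by $(\alpha_0,\dots,\alpha_{r-1})$: write $\alpha_0$ times, remove, write $\alpha_1$ times, remove, and so on. Every vector in $\mathbb N^r$ occurs.
2. It is encoded by the set $S=S_r(\mu)$ together with $\mu|_S$. Every $r$-subset $S$ and every vector in $\mathbb N^S$ occur, as one sees by taking the other entries of $\mu$ large.

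We therefore have a bijection
$$\mathbb N^r\longleftrightarrow\{(S,\xi):|S|=r,\ \xi\in\mathbb N^S\}. \tag{4}$$
For $r=n$ it shows that $\mu\mapsto\alpha(\mu)$ is a bijection of $\mathbb N^n$.

Fix a function $N$ with $N([n])=d$. Call $\mu\in\mathbb N^n$, of any size, *$r$-good* if
$$\mu(S_r(\mu))\ge N(S_r(\mu)).$$
Let $B_r\subset\mathbb N^r$ correspond under (4) to the pairs with $|\xi|<N(S)$. Then $\mu$ is $r$-good exactly when $(\alpha_0,\dots,\alpha_{r-1})\notin B_r$. Comparison with (3) gives the count on which the proof rests:
$$|B_r|=\gamma_r(N). \tag{5}$$
Let $\Omega(N)$ be the set of $\mu$ with $|\mu|=d$ that are $r$-good for every $r$.

### The criterion

Order monomials in $a_0,a_1,\dots$ lexicographically: $a^\alpha<a^\beta$ if the first nonzero entry of $\alpha-\beta$ is negative. Order monomials in $u_0,\dots,u_{r-1}$ in the same way. For monomials in $x$, use the graded reverse lexicographic order with $x_1>\dots>x_d$. The leading term of $m_\eta$ is then $x^\eta$.

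A *test family* is a family of polynomials $F_\mu\in\mathbb Z[a_0,a_1,\dots]$, indexed by all $\mu\in\mathbb N^n$, such that $F_\mu$ is homogeneous of ordinary degree $|\mu|$ and has lowest term $a^{\alpha(\mu)}$ with coefficient $1$. We write $F_\mu(u)$ for its value at the coefficients $(u_0,\dots,u_{r-1},1,0,\dots)$ of $u$.

**Proposition 5.** *Suppose there is a test family such that, in the central case,*
$$F_\mu(u)\in V_r(N)\quad\text{whenever $\mu$ is $r$-good}. \tag{6}$$
*Then the following holds for all $A$, $p$ and $f_i$. If a partition $\eta=(\eta_1,\dots,\eta_d)$ is not of the form $\eta(\mu)$ with $\mu\in\Omega(N)$, then $K(N)$ contains an element with leading term $x^\eta$. Hence the $m_{\eta(\mu)}$ with $\mu\in\Omega(N)$ span $P_d/K(N)$.*

*Proof.* We start in the central case. Let $\alpha\in\mathbb N^r\setminus B_r$, and choose $\mu$ with $\alpha(\mu)=(\alpha,0,\dots,0)$. This $\mu$ is $r$-good. Since $F_\mu$ has degree $|\alpha|$, none of its other monomials has first $r$ exponents equal to $\alpha$. So $F_\mu(u)\in V_r(N)$ has lowest term $u^\alpha$. As $V_r(N)$ is graded by weight, it also contains the homogeneous component of $F_\mu(u)$ in which $u^\alpha$ occurs.

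There are finitely many monomials of each weight. By descending induction, every $u^\beta$ is congruent modulo $V_r(N)$ to an integer combination of monomials $u^\alpha\ge u^\beta$ of the same weight with $\alpha\in B_r$. So the $u^\alpha$ with $\alpha\in B_r$ generate the free abelian group $U_r/V_r(N)$. By (5) they form a basis of it.

Let $\ell_\alpha:U_r\to\mathbb Z$, for $\alpha\in B_r$, be the dual functionals. They vanish on $V_r(N)$. Moreover, $\ell_\alpha(u^\beta)\ne0$ implies that $u^\beta\le u^\alpha$ and that the two monomials have equal weight.

For a partition $\nu=(\nu_1,\dots,\nu_d)$, let $\operatorname{mult}_r\nu\in\mathbb N^r$ list the multiplicities of $0,\dots,r-1$ in $\nu$. Then
$$R_r=\sum_{\nu_1\le r}m_\nu\,u^{\operatorname{mult}_r\nu}.$$
If $\nu_1\le r$ and $\alpha=\operatorname{mult}_r\nu\in B_r$, put $g_{r,\nu}=(1\otimes\ell_\alpha)R_r$. This is $m_\nu$ plus a combination of the $m_{\nu'}$ with $|\nu'|=|\nu|$ and $\operatorname{mult}_r\nu'$ lexicographically smaller than $\alpha$. For such $\nu'$, the last nonzero entry of $\nu-\nu'$ is negative. So $g_{r,\nu}$ has leading term $x^\nu$.

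By (2), $g_{r,\nu}$ is an integer combination of relations $\Delta_{S,\beta}$ of weight $|\nu|$ with $|\beta|<N(S)$. For general $A$, $p$ and $f_i$, define $g_{r,\nu}\in K(N)$ by the same combination. Only terms of smaller $x$-degree are added, so the leading term is still $x^\nu$.

Now let $\eta$ be as in the statement. There is an $r$ with $\operatorname{mult}_r\eta\in B_r$. Indeed, if $\eta_1\ge n$, then $|\operatorname{mult}_n\eta|<d=N([n])$, and $r=n$ works. Otherwise $\eta=\eta(\mu)$ for some $\mu\notin\Omega(N)$ of size $d$, and we take an $r$ for which $\mu$ is not $r$-good.

Put $\nu_i=\min(\eta_i,r)$. Then $\operatorname{mult}_r\nu=\operatorname{mult}_r\eta$, and $\eta-\nu$ is a partition. Multiply $g_{r,\nu}$ by the monomial in $e_1,\dots,e_d$ whose leading term is $x^{\eta-\nu}$. The product lies in $K(N)$ and has leading term $x^\eta$. Spanning follows by induction on the leading monomial. ∎

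**Remark 6.** Order the monomials in $e_1,\dots,e_d$ by their leading terms in $x$. In both applications below, the spanning set turns out to be a basis. Then no element of $K(N)$ has leading monomial $x^{\eta(\mu)}$ with $\mu\in\Omega(N)$, since reducing its lower terms would give a linear relation among basis elements. Hence the $g_{r,\nu}$ form a monic Gröbner basis of $K(N)\subseteq A[e_1,\dots,e_d]$.

## 4. Proof of Theorem 1

The action of $P_d$ on $\mathbb E_\lambda(M)$ is induced from $M^{\otimes d}$, where $x_i$ acts as $X$ on the $i$-th factor. So for any polynomial $a(X)$ over an $A$-algebra, $\prod_ia(x_i)$ acts as $\mathbb E_\lambda(a(X))$. Write $b_+=\max(b,0)$.

**Step 1: the relations hold.** The $U_r$-module $U_r[X]/(p,u)$ has two presentation matrices. One is the $n\times n$ matrix of multiplication by $u$ on $U_r[X]/(p)$. The other is the $r\times r$ matrix of multiplication by $p$ on $U_r[X]/(u)$, whose entries lie in $I_r$. Fitting ideals do not depend on the presentation. Therefore
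$$\text{every $k\times k$ minor of $u$ acting on }U_r[X]/(p)\text{ lies in }I_r^{(k+r-n)_+}. \tag{7}$$

The matrix entries of $R_r$ on $\mathbb E_\lambda(M)\otimes U_r$ are products of such minors, of sizes $k_1,\dots,k_s$. Counting the boxes in the last $r$ rows of $\lambda$ gives
$$\sum_h(k_h+r-n)_+=\lambda_{n-r+1}+\dots+\lambda_n. \tag{8}$$
So these entries lie in $V_r(N_\lambda)$. By Lemma 4, $K(N_\lambda)$ annihilates $\mathbb E_\lambda(M)$.

**Step 2: spanning.** Let $\mu\in\mathbb N^n$ have decreasing rearrangement $\mu^+$. Round $h$ of the process writes $k=\#\{i:\mu_i\ge h\}$ letters, and $k$ is the $h$-th column length of $\mu^+$. The $k$ indices concerned survive this round. So the letters are $a_{j_1},\dots,a_{j_k}$ with $0\le j_1\le\dots\le j_k\le n-k$. Put
$$\omega_h=X^{j_1}\wedge X^{j_2+1}\wedge\dots\wedge X^{j_k+k-1}\in\textstyle\bigwedge^kM.$$

For a partition $\kappa$, let $v_\kappa\in\mathbb E_\kappa(M)$ be the tensor product of the vectors $v_k$ over its column lengths. For $g\in P_{|\mu|}$, let $\phi_\mu(g)$ be the coefficient of $\omega_1\otimes\omega_2\otimes\cdots$ in $g\,v_{\mu^+}$, with respect to the monomial basis.

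In the central case, with $a(X)=\sum_j a_jX^j$, define
$$F_\mu=\phi_\mu\Big(\prod_ia(x_i)\Big).$$
This is the product, over the rounds, of the Toeplitz minors $\det(a_{j_b+b-c})_{1\le b,c\le k}$, where $a_j=0$ for $j<0$. (Such products resemble the $k$-split basis of [LM1]. The exponents in (8) are those of [DEP].)

The lowest term of each minor is its diagonal term. To see this, take a permutation $\pi\ne1$ and the least $b$ with $\pi(b)\ne b$, so that $\pi(b)>b$. If the term of $\pi$ is nonzero, cancel the factor $a_{j_1}\cdots a_{j_{b-1}}$ that it shares with the diagonal term. What remains contains a letter of index less than $j_b$, while the rest of the diagonal term does not. So the term of $\pi$ is higher. Thus $(F_\mu)$ is a test family.

By (7), and (8) applied to $\mu^+$, we have $F_\mu(u)\in I_r^{\mu(S_r(\mu))}$. This proves (6) for $N_\lambda$. By definition,
$$\Omega(N_\lambda)=\{\mu\in\mathbb N^n:|\mu|=d,\ \mu^+\trianglelefteq\lambda\},$$
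where $\trianglelefteq$ is dominance order. This is the set of weights of $\mathbb S_\lambda(\mathbb C^n)$. By Proposition 5, the proposed basis spans $P_d/K(N_\lambda)$.

**Step 3: comparison of annihilators.** Let $\kappa\trianglelefteq\lambda$ have at most $n$ rows. We claim that
$$\operatorname{Ann}_{P_d}\mathbb E_\lambda(M)\subseteq\operatorname{Ann}_{P_d}\mathbb E_\kappa(M). \tag{9}$$

By Lemma 3, $v_\kappa$ generates $\mathbb E_\kappa(M)$ over the tensor product of the rings $P_k$, taken over the columns of $\kappa$. That ring is commutative and contains $P_d$. So $v_\kappa$ and $\mathbb E_\kappa(M)$ have the same annihilator in $P_d$.

One passes from $\lambda$ to $\kappa$ by steps that replace two column lengths $k\ge l\ge1$ with $k+1$ and $l-1$. It suffices to treat one step. Consider the natural map
$$\textstyle\bigwedge^kM\otimes\bigwedge^lM\to\bigwedge^{k+1}M\otimes\bigwedge^{l-1}M,$$
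$$\omega\otimes g_1\wedge\dots\wedge g_l\mapsto\sum_i(-1)^{i-1}(\omega\wedge g_i)\otimes g_1\wedge\dots\wedge\widehat{g_i}\wedge\dots\wedge g_l.$$
It sends $v_k\otimes(v_{l-1}\wedge X^k)$ to $\pm v_{k+1}\otimes v_{l-1}$, where $v_0=1$. The induced map $\mathbb E_\lambda(M)\to\mathbb E_\kappa(M)$ intertwines the actions of $1+\tau X$, so it is $P_d$-linear. Its image contains $v_\kappa$. This proves (9).

**Step 4: independence.** Consider the square matrix with entries $\phi_\mu(m_{\eta(\nu)})$, for $\mu,\nu\in\Omega(N_\lambda)$. Each entry is a universal polynomial in the coefficients of $p$, homogeneous of weight $|\eta(\nu)|-|\eta(\mu)|$. It vanishes when this weight is negative. When the weight is zero, it is the coefficient of $a^{\alpha(\nu)}$ in $F_\mu$, because
$$\prod_{i=1}^da(x_i)=\sum_\eta m_\eta\,a_{\eta_1}\cdots a_{\eta_d}. \tag{10}$$
Order the indices first by $|\eta(\mu)|$ and then by $a^{\alpha(\mu)}$. The matrix is then unitriangular.

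Suppose that an $A$-linear combination of the $m_{\eta(\nu)}$ annihilates $\mathbb E_\lambda(M)$. By (9), every $\phi_\mu$ with $\mu\in\Omega(N_\lambda)$ vanishes on it. So all its coefficients are zero. With Steps 1 and 2, this proves the theorem for $\mathbb E_\lambda$.

**Step 5: Schur and Weyl functors.** We use the following standard facts [ABW, Chapter II]. On finite free modules, both functors take free values and commute with base change. The Weyl module $\mathbb W_\lambda(M)$ is a natural submodule of $\mathbb E_\lambda(M)$ containing the highest weight vector $v_\lambda$. There is a natural isomorphism $\mathbb S_\lambda(M)\cong\mathbb W_\lambda(M^*)^*$.

Since $v_\lambda$ and $\mathbb E_\lambda(M)$ have the same annihilator, so does $\mathbb W_\lambda(M)$. Next, the pairing on $M$ that takes the coefficient of $X^{n-1}$ in a product is perfect. Hence $M^*\cong M$ as $A[X]$-modules, and $\mathbb S_\lambda(M)\cong\mathbb W_\lambda(M)^*$ as $P_d$-modules. An operator vanishes exactly when its transpose does, so $\mathbb S_\lambda(M)$ has the same annihilator too. ∎

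## 5. Proof of Theorem 2

Write $\nu\le w$ if $L_\nu\in Y_w$. We use the following standard facts; see [Ku], [BB, §8.3] and [Las].

**(G1)** Define the *order* of a nonzero vector of $\mathcal O^n$ as the least $j$ for which $\epsilon_j$ has nonzero complex coefficient. The Iwahori orbit $C_\nu$ of $L_\nu$ consists of the lattices with the same set of orders as $L_\nu$. The orbits $C_\nu$ with $\nu\le w$ form an affine paving of the projective variety $Y_w$. Consequently the classes $[Y_\nu]$ form a basis of $H_*(Y_w;\mathbb Z)$. Also, $H^*_{\mathbb T}(Y_w;\mathbb Z)$ is free over $\mathbb Z[y]$, and restriction to the fixed points $L_\nu$ is injective.

**(G2)** Put $\operatorname{rk}_\nu(j)=\#\{l:1\le l\le j,\ \epsilon_l\in L_\nu\}$. If $|\nu|=|w|$, then $\nu\le w$ if and only if $\operatorname{rk}_\nu(j)\le\operatorname{rk}_w(j)$ for all $j\in\mathbb Z$.

The function $\delta$ is a version of the minimal quantum degree of Fulton and Woodward [FW]. Its definition gives the triangle inequality at once. Therefore
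$$N^w(T)\le N^w(S)+\delta(S,T)\qquad(|S|=|T|). \tag{11}$$

We first restate (G2) in terms of $N^w$.

**Lemma 7.** *For $\nu,w\in\mathbb N^n$ of equal size, the following are equivalent:*

1. $\nu\le w$;
2. $\nu(T)\ge N^w(T)$ *for every nonempty $T\subseteq[n]$;*
3. $\nu\in\Omega(N^w)$.

*Proof.* For $0\le c\le n$, let $\nu^c$ be obtained from $\nu$ by subtracting $1$ from each of its first $c$ entries. By the tie-breaking rule, $S_r(\nu)$ indexes $r$ smallest entries of $\nu^c$, for every $c$. For $h\in\mathbb Z$,
$$\operatorname{rk}_\nu(hn+c)=\sum_i(h-\nu^c_i)_+=\max_{T\subseteq[n]}\big(h|T|-\nu^c(T)\big).$$
The maximum is attained at $T=S_r(\nu)$ for some $0\le r\le n$. Also, for $|T|=r$, the inequality $\nu(T)\ge N^w(T)$ says that $\nu^c(T)\ge w^c(S_r(w))$ for all $c$.

Assume condition 1. Given $c$ and an $r$-subset $T$, let $h$ be the $r$-th smallest entry of $w^c$. Then
$$rh-\nu^c(T)\le\operatorname{rk}_\nu(hn+c)\le\operatorname{rk}_w(hn+c)=rh-w^c(S_r(w)).$$
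This gives condition 2, which implies condition 3.

Assume condition 3. For any $h$ and $c$, a suitable $r$ gives
$$\operatorname{rk}_\nu(hn+c)=rh-\nu^c(S_r(\nu))\le rh-w^c(S_r(w))\le\operatorname{rk}_w(hn+c).$$
By (G2), $\nu\le w$. ∎

**Lemma 8.** *The ideal $K(N^w)$ maps to zero in $H^*_{\mathbb T}(Y_w;\mathbb Z)$.*

*Proof.* Fix $r$, write $N=N^w$, and extend scalars to the field $\mathbb Q(y)$. For an $r$-subset $T$, let $\mathfrak n_T\subset U_r$ be the maximal ideal of the point $u=\prod_{j\in T}(X-y_j)$. We claim that
$$V_r(N)=\bigcap_{|T|=r}\mathfrak n_T^{N(T)}. \tag{12}$$

Every $\rho_j$ lies in $\mathfrak n_T$, since $u$ divides $p$ at this point. The element $\sigma_S$ is the determinant of a matrix of remainders. At the point, that matrix differs by an invertible Vandermonde factor from $(f_i(y_j))_{i\in S,\,j\in T}$.

Now $f_i(y_j)=0$ for $j<i$. So the columns indexed by $T\cap[c]$ are supported in the rows indexed by $S\cap[c]$. The corank is therefore at least $\delta(S,T)$. A determinant vanishes at a point to order at least the corank there, so $\sigma_S\in\mathfrak n_T^{\delta(S,T)}$.

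By (11), $\rho^\beta\sigma_S\in\mathfrak n_T^{N(T)}$ whenever $|\beta|\ge N(S)$. This is one inclusion in (12). Both sides have codimension $\gamma_r(N)$, the right side by the Chinese remainder theorem. So (12) holds.

At a fixed point $L_\nu\in Y_w$, the Chern roots of $Q$ are the $y_i$, with multiplicities $\nu_i$. Thus $R_r$ restricts to $\prod_iu(y_i)^{\nu_i}$, which lies in $\mathfrak n_T^{\nu(T)}$ for every $T$. By Lemma 7 and (12), it lies in $V_r(N)$. By (2), every generator of $K(N)$ vanishes at every fixed point. Now apply (G1). ∎

For $\mu\in\mathbb N^n$, let $x_1,\dots,x_{|\mu|}$ be the ordinary Chern roots of $Q$ on $Y_\mu$, and put
$$G_\mu=\int_{Y_\mu}\prod_ia(x_i)\in\mathbb Z[a_0,a_1,\dots].$$
Up to conventions, these are homogenized $k$-Schur functions [La], and the next lemma is their known triangularity. We prove it directly.

**Lemma 9.** *The $G_\mu$ form a test family.*

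*Proof.* Clearly $G_\mu$ is homogeneous of degree $|\mu|$. We find its lowest term by induction on $n+|\mu|$. If $\mu=0$, then $G_\mu=1$. Assume $\mu\ne0$.

*Case $\mu_1>0$.* Put $\mu^*=(\mu_2,\dots,\mu_n,\mu_1-1)$. The process first writes $a_0$ and then follows the run for $\mu^*$. So $a^{\alpha(\mu)}=a_0a^{\alpha(\mu^*)}$.

Every lattice in $Y_\mu$ is contained in $\Lambda_1$. By (G1), the isomorphism $\Lambda_1\to\Lambda_0$ given by $\epsilon_j\mapsto\epsilon_{j-1}$ identifies $Y_\mu$ with $Y_{\mu^*}$. The bundle $Q$ is an extension of the trivial line bundle $\Lambda_0/\Lambda_1$ by the corresponding bundle of $Y_{\mu^*}$. Hence $G_\mu=a_0G_{\mu^*}$, and induction applies.

*Case $\mu_1=0$.* Put $\bar\mu=(\mu_2,\dots,\mu_n)$. The process first removes $1$ and then follows the run for $\bar\mu$, with each $a_j$ replaced by $a_{j+1}$.

Let $\Lambda'=\bigoplus_{i=2}^n\mathcal O\epsilon_i$. A lattice $L\subseteq\Lambda_0$ with $L\not\subseteq\Lambda_1$ satisfies $L+\Lambda'=\Lambda_0$. It is determined by $L'=L\cap\Lambda'$ together with the class of $\epsilon_1$ in $\Lambda_0/L=\Lambda'/L'$, and this class can be chosen freely. So the open set of such lattices of colength $|\mu|$ is the total space of the bundle $Q'$ with fibres $\Lambda'/L'$. On this open set, $Q$ is the pullback of $Q'$, and the section of $Q$ defined by $\epsilon_1$ is the tautological section.

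The orders of $L$ are $1,1+n,1+2n,\dots$ together with the orders of $L'$. So $C_\mu$ is the preimage of $C_{\bar\mu}$. Therefore the part of $Y_\mu$ in this open set is the total space of $Q'|_{Y_{\bar\mu}}$.

The section $\epsilon_1$ has no zeros outside the open set. Its zero scheme in $Y_\mu$ is thus $Y_{\bar\mu}$, regularly embedded with codimension $|\mu|$. By [Fu, §14.1],
$$c_{|\mu|}(Q)\cap[Y_\mu]=[Y_{\bar\mu}].$$
It follows that
$$G_\mu(0,a_1,a_2,\dots)=\int_{Y_\mu}c_{|\mu|}(Q)\prod_i(a_1+a_2x_i+\cdots)=G_{\bar\mu}(a_1,a_2,\dots).$$
Monomials without $a_0$ are lower than monomials containing it, so induction applies again. ∎

*Proof of Theorem 2.* Apply Lemma 8 to $Y_\mu$, set $y=0$, and integrate (2). This gives $G_\mu(u)\in V_r(N^\mu)$ in the central case, for every $\mu\in\mathbb N^n$.

Suppose that $\mu$ is $r$-good for $N^w$, and put $S=S_r(\mu)$. For every $r$-subset $T$, (11) gives
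$$N^\mu(T)=\mu(S)+\delta(S,T)\ge N^w(S)+\delta(S,T)\ge N^w(T).$$
Hence $V_r(N^\mu)\subseteq V_r(N^w)$, which proves (6). By Proposition 5 and Lemmas 7 and 9, the $m_{\eta(\nu)}$ with $\nu\le w$ span $P_d/K(N^w)$.

By (10) and Lemma 9, the matrix $\big(\int_{Y_\mu}m_{\eta(\nu)}\big)_{\mu,\nu\le w}$ is unitriangular. So the $m_{\eta(\nu)}$ give a $\mathbb Z$-basis of $H^*(Y_w;\mathbb Z)$. By the Leray–Hirsch theorem they give an $A$-basis of $H^*_{\mathbb T}(Y_w;\mathbb Z)$.

The map $P_d/K(N^w)\to H^*_{\mathbb T}(Y_w;\mathbb Z)$ is well defined by Lemma 8. It sends a spanning family to a basis, so it is an isomorphism. The same argument applies after setting $y=0$. ∎

## 6. Consequences and examples

**Corollary 10.** *Let $Y$ be the closure of $GL_n(\mathcal O)L_\lambda$. Let $A=H^*_{GL_n}(\mathrm{pt})=\mathbb Z[c_1,\dots,c_n]$ and $p=X^n-c_1X^{n-1}+\dots+(-1)^nc_n$. Then*
$$H^*_{GL_n}(Y;\mathbb Z)\cong A[e_1,\dots,e_d]/K(N_\lambda)\cong\mathcal A(\mathbb S_\lambda,p).$$

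*Proof.* We have $Y=Y_w$ for $w=(\lambda_n,\dots,\lambda_1)$. Here $S_r(w)=[r]$ and $\delta([r],T)=0$, so $N^w=N_\lambda$. By Leray–Hirsch, the $m_{\eta(\mu)}$ with $\mu\le w$ form an $A$-basis of $H^*_{GL_n}(Y)$. This ring therefore embeds in $H^*_{\mathbb T}(Y)$, and the relations hold in it by Theorem 2. Theorem 1 now gives both isomorphisms. ∎

For $\lambda=(1^k)$ the variety $Y$ is an ordinary Grassmannian.

**Corollary 11 (Cayley–Hamilton for Schur functors).** *Let $\Phi$ be any $n\times n$ matrix over $A$, with characteristic polynomial $p$. Let $\sum e_i\tau^i$ act on $\mathbb S_\lambda(A^n)$ as $\mathbb S_\lambda(1+\tau\Phi)$. Then $K(N_\lambda)$ acts as zero.*

*If $\Phi$ is the generic matrix over a domain $\Bbbk$, and $A_0$ is the $\Bbbk$-algebra generated by the coefficients of $p$, then $K(N_\lambda)\subseteq A_0[e_1,\dots,e_d]$ is the ideal of all relations among these operators.*

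*Proof.* Over the fraction field $\mathbb K$ of $\Bbbk[\Phi_{ij}]$, the generic matrix is conjugate to the companion matrix of $p$. Theorem 1 gives the ideal of relations over $\mathbb K$. Since $A_0[e]/K(N_\lambda)$ is free over $A_0$, it embeds in its extension of scalars to $\mathbb K$. This proves the second assertion. The first follows by specialization from $\Bbbk=\mathbb Z$. ∎

For $\Bbbk=\mathbb C$, the power sum $\sum_jx_j^i$ acts as the element $\Phi^i\in\mathfrak{gl}_n$ in the Lie algebra representation. These operators generate the medium algebra of [Ha] over $A_0$. So Corollary 11 presents the medium algebra of every irreducible polynomial representation of $GL_n$.

**Examples.** Take $n=d=3$, in the central case. For $r=2$, the remainders of $q$ and $Xq$ modulo $X^3-t_1X-t_0$ have coefficient matrix
$$\begin{pmatrix}t_0-e_3&t_1+e_2&-e_1\\-e_1t_0&t_0-e_3-e_1t_1&t_1+e_2\end{pmatrix}.$$

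For $\lambda=(2,1,0)$, the required orders of vanishing for $r=1,2,3$ are $0,1,3$. The case $r=2$ gives the relations $e_3^2$, $e_2e_3$ and $e_2^2-e_1e_3$. The case $r=3$ gives the $m_\nu$ with $\nu_1=3$. The quotient has basis
$$1,\ m_1,\ m_2,\ m_{11},\ m_{21},\ m_{111},\ m_{211},$$
with one element for each of the seven weights of $\mathbb S_{(2,1)}(\mathbb C^3)$.

For the non-spherical Schubert variety $Y_{(0,2,1)}$, the only change is that the minor on the first two columns must vanish to order $2$. This adds the relations $e_1e_2-2e_3$ and $e_1e_3$, and removes $m_{21}$ and $m_{211}$ from the basis.
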